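\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{A formula for the rotation distance of brooms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The search trees on a graph $G$ and the rotations between them form the $1$-skeleton of the associahedron of $G$. When $G$ is a complete split graph with $n$ vertices, these trees are brooms. Cardinal, Pournin, and Valencia-Pabon have shown that their rotation distance can be found in time $O(n^{2+o(1)})$, by way of quadratic $0/1$ optimization, minimum cuts, and a fast maximum flow algorithm. We give a short, elementary proof that needs none of these tools. It expresses the distance in terms of a number of inversions and the partial sums of a sorted list of vertex weights. This formula can be evaluated naively in time $O(n^2)$, and with a standard counting technique in time $O(n\log n)$.
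\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

Every connected graph $G$ gives rise to a polytope $\mathcal{A}(G)$, its \emph{graph associahedron} \cite{CD06,Pos09}, with one vertex for each search tree on $G$ and one edge for each rotation between two such trees. Paths yield the classical associahedra, complete graphs the permutohedra, and stars the stellohedra \cite{PRW08}. The least number of rotations that turn a search tree into another is called their \emph{rotation distance}. Its largest value, the diameter of $\mathcal{A}(G)$, has been studied for paths \cite{Pou14,STT88} and for many other graphs \cite{CPV22,MP15}.

Finding the distance between two given search trees is NP-hard, as shown by Ito et al.~\cite{Ito23}. According to a recent result of Dorfer \cite{Dor26}, this is so even when $G$ is a path. On the positive side, the problem is fixed-parameter tractable with respect to the distance \cite{CSSV25}, and for complete graphs it is just a matter of counting inversions. Cardinal, Pournin, and Valencia-Pabon \cite{CPV24} have solved it in time $O(n^{2+o(1)})$ for the \emph{complete split graphs} with $n$ vertices, a family that includes both complete graphs and stars, and whose search trees are called \emph{brooms}. They write the distance as the minimum of a quadratic function of $0/1$ variables, encode that function by the cuts of a weighted graph, and apply the maximum flow algorithm from \cite{vdB21}. We are not aware of any other proof of their theorem. Our purpose is to give an elementary one, which also yields a better running time.

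\begin{thm}\label{thm.main}
There is a deterministic algorithm that, given two brooms on a complete split graph with $n$ vertices, returns their rotation distance in time $O(n\log n)$.
\end{thm}

As usual, an arithmetic operation on integers with $O(\log n)$ bits takes constant time. The theorem applies in particular to distances in the stellohedron, whose vertices are the partial permutations of a finite set.

The proof has two steps. The first one is due to \cite[Section~3]{CPV24}: the length of a shortest sequence of rotations is determined by the set $S$ of the vertices that are leaves at some point. We prove this from scratch, with brooms replaced by orderings of the whole vertex set, so that the length becomes an expression $f(S)$ with only three terms. The second step is new, and takes the place of all the optimization machinery. We give a weight to each vertex that can be a leaf, in such a way that the $k$ lightest ones minimize $f$ among the sets of size $k$. It then suffices to sort the weights and try every $k$. This is in the same spirit as Hammer and Simeone's computation of the splittance of a graph from its sorted degrees \cite{HS81}.

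In Section~\ref{sec.brooms}, we recall the definitions and translate rotations into swaps within orderings. In Section~\ref{sec.model}, we show that the rotation distance is the minimum of $f$. In Section~\ref{sec.sort}, we determine that minimum and deduce Theorem~\ref{thm.main}. The proofs do not rely on any of the cited results.

\section{Search trees, brooms, and orderings}\label{sec.brooms}

\begin{defn}
A \emph{search tree} on a connected graph $G$ is made of a root $r$, which is any vertex of $G$, and of one search tree on each connected component of $G-r$, whose roots are the children of $r$.
\end{defn}

\begin{defn}
Let $u$ be the parent of $v$ in a search tree on $G$, and let $G_u$ be the subgraph of $G$ induced by $u$ and its descendants. The \emph{rotation} of the edge $uv$ puts $v$ in the place of $u$ and makes $u$ a child of $v$. The former children of $v$ that lie in the component of $G_u-v$ containing $u$ become children of $u$. All the other vertices keep their parent.
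\end{defn}

Rotations are reversible, and we write $d(T,T')$ for the rotation distance between $T$ and $T'$. From now on, $G$ is a \emph{complete split graph}: its vertex set $V$ is partitioned into a non-empty set $P$ and a set $Q$, and two distinct vertices are adjacent unless they both lie in $Q$. The sizes of $V$, $P$, and $Q$ are $n$, $p$, and $q$.

\begin{defn}
An \emph{ordering} is a list $\pi$ in which every vertex of $G$ appears once. Its \emph{handle} is its shortest prefix that contains $P$, and the vertices after the handle are its \emph{leaves}. The \emph{broom} $T(\pi)$ is the tree in which the handle forms a path rooted at its first vertex, and the leaves of $\pi$ are the children of the last vertex of the handle.
\end{defn}

When vertices are deleted from $G$ one at a time, the graph stays connected as long as it contains a vertex of $P$, and has no edge afterwards. The search trees on $G$ are therefore exactly the brooms $T(\pi)$, as observed in \cite{CPV22}. Two orderings give the same broom if and only if they have the same handle.

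A \emph{swap} exchanges two consecutive vertices of an ordering. Its \emph{cost} is $0$ if both vertices are leaves, and $1$ otherwise. The following is an instance of the well-known correspondence between permutations and search trees \cite{CMM21,PRW08}.

\begin{prop}\label{prop.swaps}
The distance $d(T(\pi),T(\rho))$ is the least total cost of a sequence of swaps from $\pi$ to $\rho$.
\end{prop}
\begin{proof}
Swaps of cost $0$ preserve the broom and connect all of its orderings. If a swap of cost $1$ changes $uv$ into $vu$, then $u$ is the parent of $v$, and the swap has the same effect on the broom as the rotation of $uv$. Indeed, if $v$ is a leaf, both operations insert $v$ in the handle just before $u$. If $v$ ends the handle and $u\in Q$, then $G_u-v$ has no edge, and both turn $u$ into a leaf. In the remaining cases, $G_u-v$ meets $P$ and is thus connected, and both exchange $u$ and $v$ within the handle. Every rotation arises in this way, since the ends of any edge of a broom are consecutive in one of its orderings.
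\end{proof}

An \emph{inversion} between $\pi$ and $\rho$ is an unordered pair of vertices that they list in opposite orders. Let $\inv(\pi,\rho)$ be the number of these pairs. If $\pi\neq\rho$, then two consecutive vertices of $\pi$ form an inversion, and swapping them decreases that number by one. Hence,
\begin{equation}\label{eq.bubble}
d(T(\pi),T(\rho))\leq\inv(\pi,\rho).
\end{equation}

\section{A counting model for rotation distance}\label{sec.model}

For the rest of the paper, we fix two brooms $T_1=T(\pi_1)$ and $T_2=T(\pi_2)$, where the leaves of each are listed in an arbitrary order. Write $u\prec v$ when $u$ comes before $v$ in both $\pi_1$ and $\pi_2$. This is a strict partial order on $V$, whose incomparable pairs are the inversions between $\pi_1$ and $\pi_2$. For subsets $X$ and $Y$ of $V$, let $\inv(X)$ be the number of these inversions contained in $X$, and let
$$
e(X,Y)=\bigl|\{(u,v)\in X\times Y:u\prec v\}\bigr|.
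$$
We abbreviate $e(\{u\},Y)$ as $e(u,Y)$. Note that
\begin{equation}\label{eq.pairs}
\inv(X)+e(X,X)=\binom{|X|}{2}.
\end{equation}

The next two lemmas show that $d(T_1,T_2)$ is the minimum, over all the subsets $S$ of $Q$, of
$$
f(S)=\inv(V)-\inv(S)+2e(S,V\setminus S).
$$

\begin{lem}\label{lem.lower}
There is a subset $S$ of $Q$ such that $d(T_1,T_2)\geq f(S)$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop.swaps}, some sequence of swaps from $\pi_1$ to $\pi_2$ has cost $d(T_1,T_2)$. Let $S\subseteq Q$ be the set of the vertices that are a leaf of at least one ordering in this sequence, $\pi_1$ and $\pi_2$ included. Every swap that involves a vertex outside $S$ has cost $1$.

Each of the $\inv(V)-\inv(S)$ inversions not contained in $S$ is swapped at least once. Now suppose that $u\prec v$, where $u\in S$ and $v\notin S$. Then $u$ comes before $v$ at both ends of the sequence, but after $v$ whenever $u$ is a leaf. Each of these $e(S,V\setminus S)$ further pairs is therefore swapped at least twice, and the total cost is at least $f(S)$.
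\end{proof}

\begin{lem}\label{lem.upper}
Every subset $S$ of $Q$ satisfies $d(T_1,T_2)\leq f(S)$.
\end{lem}
\begin{proof}
For $i\in\{1,2\}$, let $\rho_i$ list $V\setminus S$ in the order of $\pi_1$, and then $S$ in the order of $\pi_i$. Since $V\setminus S$ contains $P$, the orderings $\rho_1$ and $\rho_2$ have the same handle. So $T(\rho_1)=T(\rho_2)$ and, by \eqref{eq.bubble},
$$
d(T_1,T_2)\leq\inv(\pi_1,\rho_1)+\inv(\rho_2,\pi_2).
$$

A pair within $S$ contributes nothing to the right-hand side. A pair within $V\setminus S$ contributes $1$ if it is an inversion between $\pi_1$ and $\pi_2$, and $0$ otherwise. A pair with $u\in S$ and $v\notin S$ contributes $1$ for each $i$ such that $u$ comes before $v$ in $\pi_i$. This makes $2$ if $u\prec v$, $1$ if the pair is an inversion between $\pi_1$ and $\pi_2$, and $0$ if $v\prec u$. These contributions add up to $f(S)$.
\end{proof}

\section{Rotation distance and sorting}\label{sec.sort}

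Define the \emph{weight} of a vertex $u$ of $Q$ as
$$
w(u)=2e(u,P)+e(u,Q).
$$
In words, we count the vertices that follow $u$ in both orderings, and those from $P$ count twice. Let $w_1\leq\dots\leq w_q$ be the sorted list of the weights.

\begin{thm}\label{thm.formula}
The rotation distance between $T_1$ and $T_2$ is
\begin{equation}\label{eq.formula}
d(T_1,T_2)=\inv(V)+\min_{0\leq k\leq q}\left[w_1+\dots+w_k-\binom{k}{2}\right].
\end{equation}
\end{thm}
\begin{proof}
Let $S$ be a subset of $Q$ of size $k$. By \eqref{eq.pairs} and the definition of the weights,
\begin{align*}
f(S)&=\inv(V)-\binom{k}{2}+e(S,S)+2e(S,P)+2e(S,Q\setminus S)\\
&=\inv(V)-\binom{k}{2}+\sum_{u\in S}w(u)+e(S,Q\setminus S)\\
&\geq\inv(V)-\binom{k}{2}+w_1+\dots+w_k.
\end{align*}

Equality holds when $S$ consists of $k$ vertices of smallest weight, with ties broken arbitrarily. Indeed, if $u$ and $v$ are in $Q$ and $u\prec v$, then every vertex counted in $w(v)$ is also counted in $w(u)$, and so is $v$ itself. Thus $w(v)<w(u)$, and $S$ cannot contain $u$ without containing $v$. This means that $e(S,Q\setminus S)=0$.

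The right-hand side of \eqref{eq.formula} is therefore the minimum of $f$, which is $d(T_1,T_2)$ by Lemmas~\ref{lem.lower} and~\ref{lem.upper}.
\end{proof}

A single pass over all pairs of vertices provides $\inv(V)$ and the weights. Hence, \eqref{eq.formula} can be evaluated in time $O(n^2)$, which already proves the main theorem of \cite{CPV24}. For the better bound, we use a classical way of counting inversions.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Traversing $T_1$ and $T_2$ from their roots gives $\pi_1$ and $\pi_2$ in linear time. Let $X$ be either $P$ or $Q$. Read $\pi_1$ backwards, and mark the vertices of $X$ as they are read, in an array ordered as $\pi_2$. When a vertex $u$ is reached, $e(u,X)$ is the number of marks to the right of $u$. Build a balanced binary tree over the array, each node of which stores the number of marks below it. Adding a mark and counting the marks to the right of a position then take time $O(\log n)$ each. We thus get $e(u,P)$ and $e(u,Q)$ for all $u$ in $V$ in time $O(n\log n)$. These numbers give the weights, and their sum is $e(V,V)$, which gives $\inv(V)$ by \eqref{eq.pairs}. It remains to sort the weights and to scan their partial sums for the minimum in \eqref{eq.formula}.
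\end{proof}

As an illustration, let $G$ be the star with $P=\{z\}$ and $Q=\{1,\dots,q\}$, and take $\pi_1=(1,\dots,q,z)$ and $\pi_2=(q,\dots,1,z)$. There are $\binom{q}{2}$ inversions and every weight is $2$. As $2k-\binom{k}{2}$ is concave, the minimum in \eqref{eq.formula} is attained at $k=0$ or $k=q$. The distance is the smaller of $\binom{q}{2}$ and $2q$, in agreement with \cite{CPV24,MP15}. Other values of $k$ can be needed. For $\pi_1=(7,1,\dots,6,z)$ and $\pi_2=(7,6,\dots,1,z)$, there are $15$ inversions, six weights equal to $2$, and one equal to $8$. The bracket in \eqref{eq.formula} takes the values $0,2,3,3,2,0,-3,-1$, so the distance is $12$, attained at $k=6$ only. In all cases, the proof of Lemma~\ref{lem.upper} turns an optimal set $S$ into an explicit geodesic.

\begin{rem}
It is shown in \cite[Section~4]{CPV24}, by an exchange argument, that some optimal set satisfies a closure condition analogous to $e(S,Q\setminus S)=0$. That fact is not used in the algorithm given there. Theorem~\ref{thm.formula} rests on two further observations: on such sets, $f$ is a sum of vertex weights plus a function of $|S|$, and the lightest sets satisfy the condition automatically.
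\end{rem}

\begin{rem}
The dependence on $p$ and $q$ can be separated: an optimal set $S$ and the number $d(T_1,T_2)-\inv(P)$ can be found in time $O(p+q^2)$. To see this, let $a_i(v)$ be the number of vertices of $Q$ before $v$ in $\pi_i$. A vertex $u$ of $Q$ comes before $v$ in $\pi_i$ if and only if $a_i(u)<a_i(v)$. Record how many vertices of $P$, and how many of $Q$, are sent by $(a_1,a_2)$ to each point of $\{0,\dots,q\}^2$, and compute the two-dimensional prefix sums of these two tables. For $u$ in $Q$, one can then read in constant time how many vertices of $P$, or of $Q$, follow $u$ in both orderings, or in exactly one. This gives the weights and $\inv(V)-\inv(P)$.

The corresponding bound $O(p+q^{2+o(1)})$ at the end of \cite{CPV24} is stated for the distance itself, but the argument there sets aside an additive constant that includes $\inv(P)$. Computing that term amounts to counting the inversions of an arbitrary permutation of $p$ elements. This can be done in time $O(p\log p)$ as above, and we do not claim a linear bound for it.
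\end{rem}

\end{document}
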